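\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\gen}{\mathrm{genus}}
\newcommand{\fil}{\mathrm{fil}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}

\begin{document}
\title{Cheeger inequalities in all degrees: cube sections, min-max spectra and their realization by manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the min-max spectra of the up $p$-Laplacians of a simplicial complex can depend on $p$. For $p=1$ these spectra are the real Cheeger constants $h_k$, and for $p=2$ they are the nonzero eigenvalues $\lambda_k$ of the up Laplacian. There are two main results.
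\begin{enumerate}[(1)]
\item Every complex satisfies, in every degree $d$ and for every $k$, the Cheeger inequality $h_k^2\sum_{j\ge k}\lambda_j^{-1}\le N/D$. Here $N$ is the number of $(d+1)$-simplices and $D$ is the least degree of a $d$-simplex. The proof rests on a topological version of the Ball--Prodromou theorem on sections of the cube. We also compare the spectra for any two exponents after a shift of the index.
\item At the level of polynomial decay rates, these comparisons are the only relations among all the eigenvalues of all the $p$-Laplacians. Every rate that they allow occurs on closed $m$-manifolds with bounded-degree triangulations, for each $1\le d\le m-2$, subject to Poincar\'e duality when $m=2d+1$. Both sides of the Cheeger inequality that Jost and Zhang conjectured for the up Laplacian fail, with optimal exponents.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

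When Cheeger bounded the first eigenvalue of the Laplace--Beltrami operator by an isoperimetric constant \cite{Cheeger}, he also asked for such a bound on differential forms. The discrete form of his question concerns the up Laplacian on the $d$-cochains of a simplicial complex. For $d=0$ the answer is the inequality $h^2/2\le\lambda\le2h$. Moreover, a family of graphs that has a uniform gap for one $p$-Laplacian with $p<\infty$ has a uniform gap for each of them \cite{Matousek}.

\vspace{0.2cm}

For $d\ge1$, coboundary expansion over $\mathbb Z_2$ satisfies no two-sided inequality of this kind \cite{GW,SKM}. Jost and Zhang \cite{JZ1,JZ2} proposed instead the first nontrivial eigenvalue $h$ of the up $1$-Laplacian, which is closely related to Gromov's filling profile \cite{Gromov}. It vanishes exactly when the spectral gap $\lambda$ does, and they conjectured in \cite{JZ1} that
\begin{equation}\label{eq:conj}
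h^2/C_d\le\lambda\le C_d\,h .
\end{equation}
They obtained such bounds for uniform triangulations of a fixed $(d+1)$-manifold, and for general complexes with constants that grow with the size. Behind \eqref{eq:conj} lies a wider question: what does the spectrum of one $p$-Laplacian say about the spectrum of another? We answer it for all exponents and all indices at once.

\vspace{0.2cm}

Let $K$ be a finite simplicial complex, let $S_d$ be its set of $d$-simplices, and let $\delta:C^d\to C^{d+1}$ be the real coboundary map. Let $\deg_\tau$ be the number of $(d+1)$-simplices containing $\tau\in S_d$. Simplices of degree zero play no role and are omitted from $S_d$. Put
$$N=\#S_{d+1},\qquad D=\min_{\tau\in S_d}\deg_\tau,\qquad r=\operatorname{rank}\delta .$$
Let $\|x\|_{p,\deg}=(\sum_\tau\deg_\tau|x_\tau|^p)^{1/p}$, with the maximum norm for $p=\infty$. For $y\in\im\delta$, let $\|y\|_{\fil,p}=\min\{\|x\|_{p,\deg}:\delta x=y\}$. For $1\le k\le r$ define
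\begin{equation}\label{eq:sigma}
\sigma_k(p)=\inf_{\gen(Z)\ge k}\ \max_{y\in Z}\frac{\|y\|_p}{\|y\|_{\fil,p}},\qquad h_k=\sigma_k(1),\qquad\lambda_k=\sigma_k(2)^2 .
\end{equation}
Here $Z$ runs over the compact symmetric subsets of $\im\delta\setminus\{0\}$, and $\gen$ is the Krasnoselskii genus. The $\lambda_k$ are the nonzero eigenvalues of the normalized up Laplacian. More generally, for finite $p$ the number $\sigma_k(p)^p$ is the $k$-th nonzero min-max eigenvalue of the normalized up $p$-Laplacian \cite{JZ1,TZ}, but we shall use only \eqref{eq:sigma}. If $\tilde H^d(K;\R)=0$, then $h_1$ and $\lambda_1$ are the quantities in \eqref{eq:conj}.

\vspace{0.16cm}

\textbf{Connections between Cheeger constants and eigenvalues}

\begin{theorem}\label{thm:cheeger}
The following hold for every finite simplicial complex and every $d\ge0$.
\begin{enumerate}[(a)]
\item For $1\le k\le r$,
\begin{equation}\label{eq:trace}
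h_k^2\sum_{j=k}^r\frac1{\lambda_j}\le\frac ND\qquad\text{and}\qquad\sigma_k(\infty)^2\sum_{j=k}^r\frac1{\lambda_j}\le(d+2)N .
\end{equation}
\item Let $1\le p\le q\le\infty$ and $\theta=\frac1p-\frac1q$. If $j,k\ge1$ and $k+j-1\le r$, then
$$\sigma_k(p)\le\Big(\frac{N}{jD}\Big)^{\theta}\sigma_{k+j-1}(q),\qquad\sigma_k(q)\le\Big(\frac{(d+2)N}{j}\Big)^{\theta}\sigma_{k+j-1}(p).$$
\item For the same $j$ and $k$, we have $\lambda_k\le(d+2)^{3/2}\sqrt{N/(jD)}\;h_{k+j-1}$.
\end{enumerate}
\end{theorem}

The general lower bound in \cite{JZ1,JZ2} is $h_1^2/\lambda_1\le N$. Inequality \eqref{eq:trace} bounds the sum over the whole spectrum by the same quantity. If all $d$-simplices have the same degree, it reads
$$\frac1{\#S_d}\sum_{j\ge k}\frac1{\lambda_j}\le\frac1{(d+2)\,h_k^2}.$$
For such complexes, the lower bound in \eqref{eq:conj} therefore holds on average, with a constant that depends only on $d$.

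The main tool is Theorem \ref{thm:sphere}. For $k=1$ it is the theorem of Ball and Prodromou \cite{BP}, and we follow their induction on the dimension. The new step moves a whole odd sphere into a low skeleton of a polytope while keeping it outside a given convex set. Parts (b) and (c) adapt a classical argument for the Alexandrov widths of $\ell^p$-balls \cite{Stesin}; see also \cite{Siegel}.

\vspace{0.16cm}

\textbf{Connections among all the $p$-Laplacians}

\vspace{0.1cm}

A sequence of complexes has {\sl bounded degree} if the number of simplices containing a vertex is uniformly bounded.

\begin{defn}[profile]
A continuous function $\phi:[0,1]^2\to\R$ is the profile, in degree $d$, of a sequence of complexes with $N\to\infty$ if
$$\sigma_{\lceil N^s\rceil}(1/t)=N^{-\phi(t,s)+o(1)}\qquad\text{for all }t\in[0,1],\ s\in[0,1).$$
We call $\phi$ admissible if it is nonnegative, nonincreasing in $s$, and satisfies
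\begin{equation}\label{eq:lip}
|\phi(t,s)-\phi(t',s)|\le(1-s)\,|t-t'|\qquad\text{for all }t,t',s\in[0,1].
\end{equation}
\end{defn}

\begin{theorem}\label{thm:profile}
Let $d\ge1$. A continuous function $\phi$ is the profile of a bounded-degree sequence of complexes if and only if it is admissible.

The complexes can be chosen to be triangulations of closed, connected, oriented manifolds of any given dimension $m\ge d+2$ with $m\ne2d+1$. The dimension $m=2d+1$ is also possible if $\phi(t,s)=\phi(1-t,s)$ for all $t,s$.
\end{theorem}

Condition \eqref{eq:lip} is Theorem \ref{thm:cheeger}(b) written in exponents. At this scale, then, no further inequality links the spectra, whichever exponents and indices it involves. The degrees $d=0$ and $d=m-1$ have to be excluded, because there the graph Cheeger inequality applies to the $1$-skeleton or to the dual graph. The manifolds that we construct have growing topology, and we make no claim about the profiles that occur on a fixed manifold.

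Dependence on $p$ in higher degrees is familiar from the $L^p$-cohomology of negatively curved spaces \cite{Pansu}. In contrast, being bounded below on $\ell^p$ does not depend on $p$ for banded matrices over doubling spaces \cite{Tessera}. The idea of building manifolds from sparse integer matrices comes from Freedman and Hastings \cite{FH}, and related constructions in dimension three appear in \cite{Zung}. We need a version that preserves all min-max values for all $p$.

\vspace{0.16cm}

\textbf{Applications to the conjecture of Jost and Zhang}

\begin{theorem}\label{thm:trees}
Let $1\le d\le m-2$ and $m\ne2d+1$.
\begin{enumerate}[(a)]
\item For each $\epsilon>0$ there are two bounded-degree sequences of closed triangulated $m$-manifolds, with $H^d(\,\cdot\,;\R)=0$ and $N\to\infty$, and a constant $C$, such that
$$\begin{array}{lll}
h_1\ge1/C,&\lambda_1\le CN^{-1+\epsilon}&\text{along the first sequence,}\\[2pt]
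\lambda_1\ge1/C,&h_1\le CN^{-1/2+\epsilon}&\text{along the second sequence.}
\end{array}$$
In particular, both inequalities in \eqref{eq:conj} fail for every $d\ge1$.
\item There is $C=C(m)$ such that, for any numbers $0<\mu_1\le\dots\le\mu_k\le1$, some closed triangulated $m$-manifold with at most $C$ simplices at each vertex satisfies
$$N\le C\sum_{j=1}^k\frac1{\mu_j},\qquad h_1\ge\frac1{C\log N},\qquad\lambda_j\le C\mu_j\quad(1\le j\le k).$$
\end{enumerate}
\end{theorem}

The exponents $1$ and $1/2$ in (a) are optimal by Theorem \ref{thm:cheeger}(b). Part (b) shows that, up to logarithmic factors, \eqref{eq:trace} is the only limit that a large Cheeger constant puts on how small the eigenvalues can be.

\vspace{0.16cm}

\textbf{Applications to differential forms}

\vspace{0.1cm}

For a closed Riemannian manifold $M$, let
$$\gamma_p(M)=\inf_{\mathrm d\omega\ne0}\frac{\|\mathrm d\omega\|_{L^p}}{\inf_{\mathrm d\zeta=0}\|\omega+\zeta\|_{L^p}},$$
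where $\omega$ and $\zeta$ are smooth $d$-forms. Then $\gamma_2^2$ is the first eigenvalue of the Hodge Laplacian on coexact $d$-forms, while $\gamma_1$ and $\gamma_\infty$ are real isoperimetric constants. Inequalities between such quantities were proved in \cite{LS,BC,Rudd,Zung}, with constants that depend on the size of $M$.

\begin{cor}\label{cor:forms}
Let $1\le d\le m-2$ and let $\psi:[0,1]\to[0,\infty)$ be $1$-Lipschitz. If $m=2d+1$, assume that $\psi(t)=\psi(1-t)$. There are closed oriented Riemannian $m$-manifolds $M_L$, with sectional curvature in $[-1,1]$, injectivity radius at least $1$ and $\vol(M_L)\to\infty$, such that
$$\gamma_p(M_L)=\vol(M_L)^{-\psi(1/p)}\,(\log\vol(M_L))^{O(1)}\qquad\text{for every }p\in[1,\infty].$$
\end{cor}

\begin{example}
Take $\psi(t)=(\epsilon-|t-\frac12|)_+$ with $0<\epsilon\le\frac12$. The spectral gap then decays like a power of the volume, while every $\gamma_p$ with $|\frac1p-\frac12|\ge\epsilon$ stays above a negative power of its logarithm. This already happens for $1$-forms on $3$-manifolds.
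\end{example}

\section{Min-max spectra of pairs of norms}

Let $A:X\to Y$ be a linear map between finite-dimensional normed spaces. For $y\in\im A$, put $\|y\|_\fil=\min\{\|x\|:Ax=y\}$. We define $\sigma_k(A)$ as in \eqref{eq:sigma} from the ratio $\|y\|/\|y\|_\fil$. We set $\sigma_k(A)=\infty$ if $k>\operatorname{rank}A$, and $\hat\sigma_k=\min\{\sigma_k,1\}$. For a matrix acting between unweighted $\ell^p$-spaces we write $\sigma_k(A,p)$.

We use two standard properties of the genus.
\begin{itemize}
\item[(G1)] We have $\gen(\Sph^{k-1})=k$, and an odd continuous map without zeros does not decrease the genus.
\item[(G2)] The zero set of an odd continuous map $Z\to\R^j$ has genus at least $\gen(Z)-j$.
\end{itemize}
Thus $\sigma_k(A)\le s$ if the ratio is at most $s$ on a $k$-dimensional subspace of $\im A$. Likewise, $\sigma_k(A)\ge s$ if the ratio is at least $s$ on a subspace of codimension less than $k$ in $\im A$.

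\begin{lemma}\label{lem:compare}
Let $C\ge1$, and suppose that a linear map $f:\im A\to\im A'$ satisfies
$$\|fy\|\le C\|y\|\quad\text{and}\quad\|y\|_\fil\le C\big(\|y\|+\|fy\|_\fil\big)\qquad\text{for all }y\in\im A .$$
Then $\hat\sigma_k(A')\le2C^2\hat\sigma_k(A)$ for every $k$.
\end{lemma}

\begin{proof}
The claim is trivial if $\sigma_k(A)\ge1/(2C)$. Otherwise choose $s$ with $\sigma_k(A)<s<1/(2C)$, and a set $Z$ of genus at least $k$ on which $\|y\|\le s\|y\|_\fil$. On $Z$ the second hypothesis gives $\|y\|_\fil\le2C\|fy\|_\fil$. Hence $fy\ne0$ and $\|fy\|\le2C^2s\|fy\|_\fil$. Now apply (G1).
\end{proof}

\subsection{Odd spheres in sections of the cube}

\begin{theorem}\label{thm:sphere}
Equip $\R^n$ with the Euclidean norm $|z|^2=\sum_iw_iz_i^2$, where all $w_i\ge D>0$. Let $E\subset\R^n$ be a subspace of dimension $r$. Let $Q$ be a positive semidefinite quadratic form on $E$, with eigenvalues $\mu_1\ge\dots\ge\mu_r$ relative to this norm. For each $1\le k\le r$ there is an odd continuous map $z:\Sph^{k-1}\to E\cap[-1,1]^n$ such that
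$$Q(z(s))\ge D\sum_{j=k}^r\mu_j\qquad\text{for all }s\in\Sph^{k-1}.$$
\end{theorem}

The bound is sharp. Indeed, take $E=\R^n$, $w_i=1$ and $Q=\sum_i\mu_iz_i^2$. By (G2), every odd sphere meets the subspace $z_1=\dots=z_{k-1}=0$. The proof of Theorem \ref{thm:sphere} uses the following lemma.

\begin{lemma}\label{lem:skeleton}
Let $P=-P$ be a convex polytope, and let $U=-U$ be a convex, relatively open subset of $P$ containing $0$. If there is an odd continuous map $\Sph^{k-1}\to P\setminus U$, then there is one whose image also lies in the $(k-1)$-skeleton of $P$.
\end{lemma}

\begin{proof}
Suppose that such a map $z$ takes values in the $\ell$-skeleton, where $\ell\ge k$. We move it into the $(\ell-1)$-skeleton by changing it on $z^{-1}(G)$ for each $\ell$-face $G$.
\begin{enumerate}[{Case} 1.]
\item $G$ meets $U$. Then $U$ contains a point $a_G$ of the relative interior of $G$. We choose these points so that $a_{-G}=-a_G$ and $a_P=0$. Compose $z$ with the radial projection from $a_G$ onto $\partial G$. The new values lie outside $U$, because $U$ is convex and each old value lies between $a_G$ and the new one.
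\item $G$ misses $U$. Then $0\notin G$, so $G$ and $-G$ are disjoint. The boundary $\partial G$ is an $(\ell-1)$-sphere, and the compact set $z^{-1}(G)$ has covering dimension at most $k-1\le\ell-1$. By the extension theorem for maps into spheres \cite[Chapter VI]{HW}, the map $z:z^{-1}(\partial G)\to\partial G$ extends continuously to a map $z^{-1}(G)\to\partial G$. Replace $z$ by this extension on $z^{-1}(G)$, and define it on $z^{-1}(-G)$ by oddness.
\end{enumerate}
No value in the $(\ell-1)$-skeleton has been changed. The modifications therefore fit together to an odd continuous map that avoids $U$. Downward induction on $\ell$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Let $P=E\cap[-1,1]^n$. A point $z$ of the $(k-1)$-skeleton of $P$ has at least $r-k+1$ coordinates equal to $\pm1$, so
\begin{equation}\label{eq:skeleton}
|z|^2\ge D(r-k+1).
\end{equation}
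We fix $k$ and use induction on $r\ge k$. If $r=k$, the radial homeomorphism onto $\partial P$ has the required property by \eqref{eq:skeleton}.

Let $r>k$. The form $Q'=Q-\mu_r|\cdot|^2$ is positive semidefinite on $E$. Put $c=D\sum_{j=k}^{r-1}(\mu_j-\mu_r)$. We claim that there is an odd continuous map from $\Sph^{k-1}$ to the $(k-1)$-skeleton of $P$ on whose image $Q'\ge c$.

If $c>0$, apply the induction hypothesis to $Q'$ on the span of the first $r-1$ eigenvectors. It gives an odd map into $P\cap\{Q'\ge c\}$, and Lemma \ref{lem:skeleton} applies with $U=P\cap\{Q'<c\}$. If $c=0$, apply the lemma to any odd continuous map into $\partial P$, with $U$ the interior of $P$. This proves the claim. On the image of the resulting map, \eqref{eq:skeleton} gives
$$Q\ge c+\mu_rD(r-k+1)=D\sum_{j=k}^r\mu_j .$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cheeger}(a)]
Put $\Lambda=\sum_{j\ge k}\lambda_j^{-1}$. Let $E$ be the orthogonal complement of $\ker\delta$ for the degree-weighted inner product. The up Laplacian $\Delta$ satisfies $\langle\Delta x,x\rangle_{\deg}=\|\delta x\|_2^2$ and is invertible on $E$. The form $Q(z)=\langle\Delta^{-1}z,z\rangle_{\deg}$ has the eigenvalues $1/\lambda_j$. Theorem \ref{thm:sphere} gives an odd sphere of vectors $z\in E$ with $\|z\|_\infty\le1$ and $Q(z)\ge D\Lambda$.

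For each such $z$, put $y=\delta\Delta^{-1}z$. Then $\|y\|_2^2=Q(z)>0$, and hence $\|y\|_1\le\sqrt{NQ(z)}$. If $\delta x=y$, then $x-\Delta^{-1}z$ is orthogonal to $z$, so
$$\|x\|_{1,\deg}\ge\langle x,z\rangle_{\deg}=Q(z).$$
Therefore $\|y\|_1/\|y\|_{\fil,1}\le\sqrt{N/(D\Lambda)}$. These vectors $y$ form a set of genus at least $k$ by (G1), which proves the first inequality.

For the second inequality, apply Theorem \ref{thm:sphere} with unit weights to $E=\im\delta$ and $Q(y)=\|y\|_{\fil,2}^2$. The eigenvalues are again $1/\lambda_j$. Since $\sum_\tau\deg_\tau=(d+2)N$, we obtain an odd sphere on which $\|y\|_\infty\le1$ and
$$(d+2)N\|y\|_{\fil,\infty}^2\ge\|y\|_{\fil,2}^2\ge\Lambda .$$
\end{proof}

\subsection{Comparison of two exponents}

\begin{lemma}\label{lem:flat}
Let $j\le n$, let $Z$ have genus at least $k+j-1$, and let $x:Z\to\R^n$ be odd and continuous. Suppose that the weights $w_i$ are at least $D$. Then on some compact symmetric subset of $Z$ of genus at least $k$,
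$$\|x\|_{q,w}\le(jD)^{\frac1q-\frac1p}\,\|x\|_{p,w}\qquad\text{for all }1\le p\le q\le\infty .$$
\end{lemma}

\begin{proof}
Let $x_j^*$ be the $j$-th largest of the numbers $|x_i|$. The vector with entries $\operatorname{sign}(x_i)(|x_i|-x_j^*)_+$ is an odd continuous function of $x$, and it has at most $j-1$ nonzero entries. Multiply it by a $(j-1)\times n$ Vandermonde matrix with distinct nodes. The product vanishes only if the vector does. By (G2), we have $x_j^*=\|x\|_\infty$ on a set of genus at least $k$.

For a nonzero $x$ with this property, normalize $\|x\|_\infty=1$ and assume $p<\infty$. Then $v:=\|x\|_{p,w}^p\ge jD$, and $\|x\|_{q,w}\le v^{1/q}\le(jD)^{1/q-1/p}v^{1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cheeger}(b) and (c)]
H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|y\|_q\le\|y\|_p\le N^\theta\|y\|_q,\qquad\|y\|_{\fil,q}\le\|y\|_{\fil,p}\le((d+2)N)^\theta\|y\|_{\fil,q}.
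\end{equation}
In particular $\sigma_k$ is continuous in $1/p$, so in (b) we may assume $1<p<\infty$. Every $y\in\im\delta$ then has a unique primitive $x(y)$ of least $\|\cdot\|_{p,\deg}$-norm, and the map $y\mapsto x(y)$ is odd and continuous.

Let $Z\subset\im\delta\setminus\{0\}$ have genus at least $k+j-1$. Applying Lemma \ref{lem:flat} to $x(y)$, we find a subset of genus at least $k$ on which
\begin{equation}\label{eq:flatfil}
\|y\|_{\fil,q}\le(jD)^{-\theta}\|y\|_{\fil,p}.
\end{equation}
Together with \eqref{eq:holder}, this gives the first inequality in (b). Applying the lemma to $y$ itself, we find a subset of genus at least $k$ on which $\|y\|_q\le j^{-\theta}\|y\|_p$. Together with \eqref{eq:holder}, this gives the second.

For (c), note that $\|y\|_2^2\le\|y\|_1\|y\|_\infty\le(d+2)\|y\|_1\|y\|_{\fil,\infty}$. Thus
$$\frac{\|y\|_2^2}{\|y\|_{\fil,2}^2}\le(d+2)\,\frac{\|y\|_1}{\|y\|_{\fil,1}}\cdot\frac{\|y\|_{\fil,1}}{\|y\|_{\fil,2}}\cdot\frac{\|y\|_{\fil,\infty}}{\|y\|_{\fil,2}} .$$
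Bound the middle fraction on the right by \eqref{eq:holder}, and the last one by \eqref{eq:flatfil} with $(p,q)=(2,\infty)$.
\end{proof}

\section{From sparse matrices to closed manifolds}\label{sec:manifolds}

In this section $1\le d\le m-2$ and $e=m-d-1\ge1$. Cohomology has real coefficients.

\begin{defn}[diagram]
A diagram is a finite connected bipartite multigraph with nonempty vertex classes $I$ (rows) and $J$ (columns), together with a nonzero integer label $a_\alpha$ on each edge $\alpha$. Its matrix $A\in\mathbb Z^{I\times J}$ has as entry $A_{ij}$ the sum of the labels of the edges between $i$ and $j$. Its complexity is the largest sum of the $|a_\alpha|$ over the edges at one vertex. If $d=e$, we require all labels to be $\pm1$.
\end{defn}

\begin{remark}\label{rem:connect}
Let an integer matrix have no zero row or column, and let its absolute row and column sums be at most $c$. Then it is the matrix of a diagram with labels $\pm1$ and complexity at most $c+4$. To see this, represent each entry by parallel edges. Then join a row of each component to a column of the next one by two edges labelled $1$ and $-1$.
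\end{remark}

\begin{pro}\label{pro:manifold}
To every diagram one can associate a closed connected triangulated $m$-manifold $M$ with the following properties. The constant $C$ depends only on $m$ and the complexity.
\begin{enumerate}[(a)]
\item Each vertex of $M$ lies in at most $C$ simplices, and $C^{-1}\le N/(\#I+\#J)\le C$. The manifold is orientable if all labels are $\pm1$, or if the diagram is a tree.
\item Put $\tilde A=A$ if $d\ne e$, and $\tilde A=A\oplus A^\top$ if $d=e$. The values \eqref{eq:sigma} of $M$ satisfy
$$C^{-1}\hat\sigma_k(\tilde A,p)\le\hat\sigma_k(p)\le C\hat\sigma_k(\tilde A,p)\qquad\text{for all }k\ge1,\ p\in[1,\infty].$$
\item If $d\ne e$, the diagram is a tree and $A$ is invertible, then $H^d(M)=0$.
\end{enumerate}
\end{pro}

\begin{proof}
We proceed in five steps.

\vspace{0.1cm}
\textbf{Step 1: the pieces.} Let $T=\Sph^d\times\Sph^e$. Each vertex of the diagram receives a compact manifold with one boundary copy of $T$ for each incident edge.

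For a row, take $W=(\Sph^{d+1}\setminus\text{open discs})\times\Sph^e$, and give all the boundary $d$-spheres the boundary orientation.

For a column whose labels are all $\pm1$, take $V=\Sph^d\times(\Sph^{e+1}\setminus\text{open discs})$, with the analogous convention. At an edge labelled $-1$, compose the identification of the boundary component with $T$ with a reflection in each of the two factors.

For any other column, let $V$ be the complement in $\Sph^d\times\Sph^{e+1}$ of disjoint open tubular neighbourhoods of framed $d$-spheres. The sphere of the edge $\alpha$ must project to $\Sph^d$ with degree $a_\alpha$. Such spheres exist. Regard $\Sph^d$ as the unit sphere of $\mathbb C\times\R^{d-1}$. For $b\ge1$, the map
$$(z,x)\longmapsto\Big(\frac{(z^b,x)}{|(z^b,x)|},\,z\Big)\in\Sph^d\times\mathbb C$$
is an embedding whose first component has degree $b$. Its normal bundle is an oriented plane bundle. The Euler class vanishes because the sphere can be translated off itself, so the bundle is trivial. Now place copies of $\mathbb C$ in disjoint coordinate discs of $\Sph^{e+1}$, and precompose with a reflection if $a_\alpha<0$.

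Glue the pieces along the copies of $T$ to obtain $M$. For a given complexity there are only finitely many types of pieces. Fix a smooth triangulation of $T$, extend it over each type, and subdivide everything barycentrically. The boundary of each piece is then a full subcomplex, so the union is a simplicial complex. The numerical bounds in (a) follow.

Orientability is clear for a tree. If all labels are $\pm1$, it follows because the diagram is bipartite and the double reflection preserves the orientation of $T$.

\vspace{0.1cm}
\textbf{Step 2: the Mayer--Vietoris map.} Let $\mathcal P$ be the direct sum of the cochain complexes of the pieces, and let $\mathcal N$ be that of the copies of $T$. Let $\rho:\mathcal P\to\mathcal N$ be the restriction from the column side minus the restriction from the row side. Then $C^*(M)=\ker\rho$. We compute the induced map $R:H^d(\mathcal P)\to H^d(\mathcal N)$.

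Suppose first that $d\ne e$, so that $H^d(T)=\R$. By the K\"unneth formula, restriction to the boundary identifies $H^d(W)$ with the vectors $(w_\alpha)$ whose sum is zero.

For a column, put $X=\Sph^d\times\Sph^{e+1}$. By excision, $H^i(X,V)$ vanishes unless $i=e+1$ or $i=m$. Hence $H^d(X)\to H^d(V)$ is onto. The space $H^d(X)$ has dimension one unless $d=e+1$. In that case it has dimension two, and the Poincar\'e dual of a removed sphere is a nonzero element of the kernel. So $\dim H^d(V)\le1$ in all cases. The pull-back of the generator of $H^d(\Sph^d)$ restricts to $a_\alpha\ne0$ on the boundary component $\alpha$, and therefore it spans $H^d(V)$.

Let $\Sigma$ be the map that adds the edge coordinates at each row, and let $j(\alpha)$ be the column of the edge $\alpha$. We have shown that
\begin{equation}\label{eq:R}
R(x,w)=(a_\alpha x_{j(\alpha)}-w_\alpha)_\alpha,\qquad x\in\R^J,\quad\Sigma w=0 .
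\end{equation}

If $d=e$, all pieces are products, and the K\"unneth formula splits $R$ according to the two factors of $T$. The first summand is \eqref{eq:R}. After multiplying the coordinate $\alpha$ by $-a_\alpha$, the second summand is \eqref{eq:R} with rows and columns exchanged.

\vspace{0.1cm}
\textbf{Step 3: comparison of $R$ and $\tilde A$.} We give the cohomology spaces the $\ell^p$-norms in the above coordinates. By \eqref{eq:R}, $\Sigma R(x,w)=Ax$. Conversely, if $Ax=\Sigma b$, then $w=(a_\alpha x_{j(\alpha)}-b_\alpha)_\alpha$ satisfies $\Sigma w=0$ and $R(x,w)=b$. Hence $\im R=\Sigma^{-1}(\im A)$, and
$$\|\Sigma b\|_\fil\le\|b\|_\fil\le C\big(\|b\|+\|\Sigma b\|_\fil\big)\qquad\text{for }b\in\im R .$$
Apply Lemma \ref{lem:compare} to $\Sigma$, and to the right inverse of $\Sigma$ that puts each row coordinate on one chosen edge. It follows that $\hat\sigma_k(R,p)$ and $\hat\sigma_k(A,p)$ are comparable. If $d=e$, the same argument on both summands compares $R$ with $A\oplus A^\top$.

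\vspace{0.1cm}
\textbf{Step 4: comparison of $\delta$ and $R$.} On each of the finitely many model complexes, choose linear maps $\iota$, $\pi$ and $\eta$ as follows. The map $\iota$ assigns a cocycle to each cohomology class. The map $\pi$ sends each cocycle to its class. The map $\eta$ satisfies $\delta\eta y=y$ for each coboundary $y$. We use the same letters for the direct sums of these maps over $\mathcal P$ and $\mathcal N$. Let $\xi:\mathcal N\to\mathcal P$ be extension by zero into the column pieces, so that $\rho\xi=1$.

All these maps, as well as $\delta$ and $\rho$, have bounded absolute row and column sums. They are therefore bounded on $\ell^p$, uniformly in $p$. The norms induced on $C^*(M)$ by $\mathcal P$ are uniformly equivalent to those in \eqref{eq:sigma}.

Let $y=\delta x$ with $x\in C^d(M)$. Then $\eta y-x$ is a cocycle of $\mathcal P$, so
$$fy:=\pi\rho\eta y=R\pi(\eta y-x)\in\im R .$$
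Suppose that $Rv=fy$, and put $u=\eta y-\iota v$. Then $\delta u=y$, and $\rho u$ is a coboundary. Hence $u-\delta\xi\eta\rho u$ lies in $\ker\rho$ and is a primitive of $y$. This proves $\|y\|_\fil\le C(\|y\|+\|fy\|_\fil)$.

In the other direction, let $b=Rv$ and put $gb=\delta\xi\iota b$. Write $\iota b-\rho\iota v=\delta c$. Then $\xi\iota b-\iota v-\delta\xi c$ lies in $\ker\rho$ and is a primitive of $gb$, so $gb$ is a coboundary of $M$. If $x\in C^d(M)$ is any primitive of $gb$, then $\xi\iota b-x$ is a cocycle and $R\pi(\xi\iota b-x)=b$. This proves $\|b\|_\fil\le C(\|b\|+\|gb\|_\fil)$.

Applying Lemma \ref{lem:compare} to $f$ and to $g$, and using Step 3, we obtain (b).

\vspace{0.1cm}
\textbf{Step 5: vanishing of $H^d$.} Under the assumptions of (c), Step 3 shows that $R$ is bijective. By the Mayer--Vietoris sequence, it remains to show that $H^{d-1}(\mathcal P)\to H^{d-1}(\mathcal N)$ is onto. The target vanishes unless $d=1$ or $d-1=e$. For $d=1$ the map is onto because the diagram is a tree.

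For $d-1=e$, let $L_V^i$ and $L_W^i$ be the images in $H^i(\mathcal N)$ of the cohomology of the column pieces and of the row pieces. By Lefschetz duality, $L_V^e$ and $L_W^e$ are the annihilators of $L_V^d$ and $L_W^d$ under the cup product. Since $H^d(\mathcal N)=L_V^d\oplus L_W^d$, we get $H^e(\mathcal N)=L_V^e\oplus L_W^e$, as required.
\end{proof}

\section{Prescribing the spectra}

\subsection{A matrix with one peak}

Every nonnegative $1$-Lipschitz function is a supremum of functions of the form $(c-|t-t_0|)_+$. We first realize one such function. The model is a weighted cycle with two wells. As in the theory of metastability \cite{HKS}, its gap is set by the depth of the shallower well. Here the depth depends on $p$, because the sites of the cycle have different sizes.

\begin{lemma}\label{lem:peak}
Let $L\ge1$, $a\ge0$ and $0\le b\le L$ be integers, and put $\ell=4(a+L)$. There is an integer matrix $B=B(L,a,b)$ with between $2^L$ and $\ell2^L$ columns, without zero rows or columns, and with absolute row and column sums at most $12$, that has the following properties. Let $p\in[1,\infty]$, $t=1/p$ and $\beta=(a-|tL-b|)_+$.
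\begin{enumerate}[(a)]
\item We have $\ 2^{-\beta}/(5\ell^2)\le\sigma_1(B,p)\le16\cdot2^{-\beta}$.
\item The inequality $\|y\|_\fil\le L\|y\|_p$ holds on a subspace of codimension at most $\ell$ in $\im B$.
\end{enumerate}
Both statements also hold for $B^\top$, with $t$ replaced by $1-t$.
\end{lemma}

\begin{proof}
Consider the closed polygon in the plane with successive corners
$$(0,0),\qquad(0,a),\qquad(L,-b),\qquad(L,a-b).$$
Divide each side into $a+L$ equal steps and round both coordinates down. This gives integer points $(n_i,f_i)$, indexed by $i\in\mathbb Z/\ell$, with $0\le n_i\le L$. Each coordinate changes by at most $1$ from one point to the next. Put $g_i=\max\{f_i,f_{i+1}\}$ and $n_i'=\max\{n_i,n_{i+1}\}$.

The variables are $x(i,\omega)$ with $\omega\in\{0,1\}^{n_i}$. The entries of $Bx$ are
\begin{align}
&x(i,\omega)-x(i,\omega_2\cdots\omega_{n_i}c),&&n_i\ge1,\ \omega\in\{0,1\}^{n_i},\ c\in\{0,1\},\label{eq:row1}\\
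&2^{g_i-f_{i+1}}x(i+1,\omega)-2^{g_i-f_i}x(i,\omega),&&\omega\in\{0,1\}^{n_i'}.\label{eq:row2}
\end{align}
In \eqref{eq:row1} we omit the entries that vanish identically. In \eqref{eq:row2} the word $\omega$ is truncated to the length that each variable requires. The bounds on the size and on the row and column sums are immediate. The kernel of $B$ is spanned by the vector $x^0(i,\omega)=2^{f_i}$.

Let $\Pi$ replace $x$ by its mean on each site $i$. Let $\Theta$ average over the two successors in \eqref{eq:row1}, and let it be the identity where $n_i=0$. Then $\Theta$ is doubly stochastic, $\Theta^L=\Pi$, and $\|x-\Theta x\|_p\le\|Bx\|_p$. Therefore
\begin{equation}\label{eq:mean}
\|x-\Pi x\|_p\le L\|Bx\|_p .
\end{equation}
Since $\Pi x^0=x^0$, the map $\Pi$ acts on the quotient by $\ker B$. So the inverse of $B$, viewed as a map from $\im B$ to this quotient, lies within distance $L$ of an operator of rank at most $\ell$. This proves (b).

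Write $(\Pi x)(i,\omega)=2^{f_i}u_i$ and $F_i=f_i+tn_i$. The part of $\Pi x$ on the site $i$ has norm $2^{F_i}|u_i|$. For fixed $i$, the $2^{n_i'}$ entries \eqref{eq:row2} have mean $2^{g_i}(u_{i+1}-u_i)$. Hence
\begin{equation}\label{eq:step}
2^{\max\{F_i,F_{i+1}\}}|u_{i+1}-u_i|\le\|Bx\|_p .
\end{equation}
Put $\vartheta=tL-b$. Let $\bar F$ be the function on the cycle that is linear on each side and has the corner values $0,\ a,\ \vartheta,\ a+\vartheta$. Then $\bar F_i-2\le F_i\le\bar F_i$, and $F_i=\bar F_i$ at the corners. Let $i^*$ be a corner at which $\bar F$ is largest.

\vspace{0.1cm}
\textbf{Claim.} Every site $i$ is joined to $i^*$ by an arc on which $\bar F\ge\bar F_i-\beta$.

If $|\vartheta|\ge a$, then $\bar F$ is monotone along both arcs from a lowest corner to $i^*$, and the claim is clear. If $|\vartheta|<a$, then $\bar F$ has two peaks, of heights $a$ and $a+\vartheta$, and two valleys, of heights $0$ and $\vartheta$. Climb from $i$ to a peak and, if that peak is not $i^*$, cross the higher valley. The claim follows because
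\begin{equation}\label{eq:depth}
\min\{a,a+\vartheta\}-\max\{0,\vartheta\}=a-|\vartheta|=\beta .
\end{equation}

Summing \eqref{eq:step} along such an arc gives $2^{F_i}|u_i-u_{i^*}|\le4\ell2^\beta\|Bx\|_p$. Summing over $i$ and using \eqref{eq:mean}, we obtain
$$\|x-u_{i^*}x^0\|_p\le(L+4\ell^22^\beta)\|Bx\|_p .$$
This proves the lower bound in (a).

The upper bound is trivial if $\beta=0$, because $\|B\|\le12$. Let $\beta>0$, and let $i_0$ and $i_1$ be the two valley corners. Take $x=x^0$ on the sites $i_0<i\le i_1$, and $x=0$ elsewhere. The only nonzero entries of $Bx$ are those in \eqref{eq:row2} with $i=i_0$ or $i=i_1$. Thus $\|Bx\|_p\le8\cdot2^{\max\{0,\vartheta\}}$. Exactly one peak lies in the support of $x$, so
$$\|x-cx^0\|_p\ge\tfrac12\,2^{\min\{a,a+\vartheta\}}\qquad\text{for every }c\in\R .$$
By \eqref{eq:depth}, this proves the upper bound.

Finally, the adjoint of the inverse of $B$ on $\ell^p$ is the inverse of $B^\top$ on $\ell^{p^*}$, where $1/p^*=1-t$. Taking adjoints preserves norms and ranks, so (a) and (b) pass to $B^\top$.
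\end{proof}

\subsection{Characterization of the profiles}

For every complex, $\|\delta x\|_p\le(d+2)\|x\|_{p,\deg}$. Hence
\begin{equation}\label{eq:hat}
\hat\sigma_k(p)\le\sigma_k(p)\le(d+2)\hat\sigma_k(p)\qquad\text{for }k\le r .
\end{equation}
Pairwise disjoint $(d+1)$-simplices give independent rows of $\delta$. In a bounded-degree sequence we therefore have $r\ge N/C$, and $\sigma_{\lceil N^s\rceil}$ is eventually defined for each $s<1$.

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Let $\phi$ be a profile. It is nonnegative by \eqref{eq:hat}, and it is nonincreasing in $s$ because $\sigma_k$ is nondecreasing in $k$. Theorem \ref{thm:cheeger}(b) with $j=k=\lceil N^s\rceil$ gives
$$\phi(t,s)\ge\phi(t',s')-(1-s)|t-t'|\qquad\text{whenever }s<s'<1 .$$
Letting $s'$ decrease to $s$ and using continuity, we obtain \eqref{eq:lip}.

Conversely, let $\phi$ be admissible and let $L$ be a large integer. For all integers $0\le\kappa<L$ and $0\le b\le L-\kappa$, take $2^\kappa$ copies of
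$$B(L-\kappa,a,b),\qquad\text{where }a=\Big\lceil L\,\phi\Big(\frac b{L-\kappa},\frac\kappa L\Big)\Big\rceil .$$
We call these the blocks of level $\kappa$. Let $A$ be the direct sum of all blocks, and let $M_L$ be the oriented manifold given by Remark \ref{rem:connect} and Proposition \ref{pro:manifold}. These manifolds have bounded degree. Below, $C$ depends only on $m$ and $\phi$. Every block has $\ell\le CL$, so
\begin{equation}\label{eq:size}
2^L/C\le N\le CL^32^L .
\end{equation}

Fix $t=1/p$ and write $\Phi_\kappa=L\phi(t,\kappa/L)$. This number is nonnegative and nonincreasing in $\kappa$. By \eqref{eq:lip},
$$\Big|L\,\phi\Big(\frac b{L-\kappa},\frac\kappa L\Big)-\Phi_\kappa\Big|\le|t(L-\kappa)-b| .$$
Hence every block of level $\kappa$ has $\beta\le\Phi_\kappa+1$. If $b$ is an integer nearest to $t(L-\kappa)$, then also $\beta\ge\Phi_\kappa-1$.

In a direct sum, both $\|y\|_p$ and $\|y\|_\fil$ are the $\ell^p$-sums of the corresponding norms of the blocks. Take a minimizer in each of the $2^\kappa$ copies of the block with the nearest $b$. Their span shows that
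\begin{equation}\label{eq:upper}
\sigma_{2^\kappa}(A,p)\le32\cdot2^{-\Phi_\kappa}.
\end{equation}

Next, restrict each block of level less than $\kappa$ to the subspace in Lemma \ref{lem:peak}(b), and leave the other blocks unrestricted. This imposes at most $CL^2(2^\kappa-1)$ linear conditions. On the restricted blocks the ratio $\|y\|_p/\|y\|_\fil$ is at least $1/L$. On the others it is at least $2^{-\Phi_\kappa}/(CL^2)$ by Lemma \ref{lem:peak}(a). Therefore
\begin{equation}\label{eq:lower}
\sigma_k(A,p)\ge\frac{2^{-\Phi_\kappa}}{CL^2}\qquad\text{for all }k>CL^2(2^\kappa-1).
\end{equation}

If $m=2d+1$, the assumed symmetry of $\phi$ gives the same estimates for the transposed blocks. So \eqref{eq:upper} and \eqref{eq:lower} hold for $A\oplus A^\top$ as well. By Proposition \ref{pro:manifold}(b) and \eqref{eq:hat}, in all cases they hold for $M_L$ up to constant factors, for indices at most $r$.

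Let $0<s<1$. By \eqref{eq:size}, $k=\lceil N^s\rceil=2^{sL+O(\log L)}$. We can thus bound $\sigma_k(p)$ above by \eqref{eq:upper} and below by \eqref{eq:lower}, using two values of $\kappa$ of the form $sL+O(\log L)$. Since $\phi$ is continuous, this gives $\sigma_k(p)=N^{-\phi(t,s)+o(1)}$. For $s=0$ we take $\kappa=0$ and obtain
\begin{equation}\label{eq:first}
\frac{2^{-L\phi(t,0)}}{CL^2}\le\sigma_1(p)\le C\,2^{-L\phi(t,0)} .
\end{equation}
Hence $\phi$ is the profile of the sequence $(M_L)$.
\end{proof}

\begin{remark}
The symmetry assumed for $m=2d+1$ reflects Poincar\'e duality. On an oriented manifold of that dimension, $\delta^\top$ is the degree-$d$ coboundary of the dual cell complex, and transposition exchanges $p$ and $p^*$ in the min-max values \cite{TZ}.
\end{remark}

\subsection{Trees and the spectral gap}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
Consider the rooted $a$-ary tree of depth $L$, and let $|v|$ be the depth of the vertex $v$. Let $(Sx)_v$ be the sum of $x$ over the children of $v$. Then $\|S\|_{1\to1}\le1$ and $\|S^\top\|_{2\to2}\le\sqrt a$.

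For an integer $b\ge1$, the matrices $bI-S$ and $bI-S^\top$ are invertible. Their diagrams, with one edge for each nonzero entry, are trees. Proposition \ref{pro:manifold} therefore gives manifolds with $H^d=0$ and with $N$ comparable to $a^L$, where the constants depend only on $m$, $a$ and $b$. It suffices to estimate the matrices.

\vspace{0.1cm}
(a) For the first sequence take $A=2I-S$, so that $\sigma_1(A,1)\ge1$. Let $x_v=(2/a)^{|v|}$. Then $Ax$ vanishes except at the $a^L$ leaves, where it equals $2(2/a)^L$. Since $\|x\|_2\ge1$, we get
$$\sigma_1(A,2)^2\le4(4/a)^L .$$
It remains to choose $a$ with $a^\epsilon\ge4$ and to let $L\to\infty$.

For the second sequence take $a=(b-1)^2$ and $A=bI-S^\top$, so that $\sigma_1(A,2)\ge b-\sqrt a=1$. Let $x_v=b^{-|v|}$. Then $Ax$ equals $b$ at the root and vanishes elsewhere, while $\|x\|_1\ge(a/b)^L$. Thus
$$\sigma_1(A,1)\le b\,(b/a)^L .$$
It remains to choose $b$ so large that $b\le a^{1/2+\epsilon}$.

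\vspace{0.1cm}
(b) Let $A_j=I-S$ on the binary tree of depth $L_j=\lceil\log_2(1/\mu_j)\rceil$. Since $A_j^{-1}=\sum_{i=0}^{L_j}S^i$, we have $\sigma_1(A_j,1)\ge1/(L_j+1)$. The vector $x_v=2^{-|v|}$ gives $\sigma_1(A_j,2)^2\le2^{-L_j}\le\mu_j$.

The size of $A=\bigoplus_jA_j$ is comparable to $\sum_j1/\mu_j$. Moreover, $\sigma_1(A,1)\ge1/(L_1+1)$ and $\sigma_j(A,2)^2\le\mu_j$ for all $j\le k$. Apply Remark \ref{rem:connect} and Proposition \ref{pro:manifold}. The column pieces are pairwise disjoint, so $r\ge k$, and \eqref{eq:hat} gives the stated bounds.
\end{proof}

\subsection{Differential forms}

We use the following comparison theorem of Zung \cite[Section 3]{Zung}. Let $M$ be a closed oriented Riemannian $m$-manifold with sectional curvature in $(-1,1)$ and injectivity radius greater than $1$. Suppose that $M$ has a smooth triangulation whose simplices have uniformly controlled geometry and lie in balls of radius $1/(100m)$. Then for $1\le p\le\infty$,
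\begin{equation}\label{eq:zung}
\frac1{\gamma_p(M)}\le C\Big(1+\frac1{\sigma_1(p)}\Big)\qquad\text{and}\qquad\frac1{\sigma_1(p)}\le C\Big(1+\frac1{\gamma_p(M)}\Big),
\end{equation}
where $C$ depends only on $m$, $p$ and the control on the simplices.

\begin{proof}[Proof of Corollary \ref{cor:forms}]
The function $\phi(t,s)=(1-s)\psi(t)$ is admissible. The manifolds $M_L$ constructed for it are glued from finitely many types of pieces. Give each type a metric that, near the boundary, is the product of an interval with one fixed metric on $T$. After one rescaling and a fixed number of subdivisions of the models, all $M_L$ satisfy the hypotheses of \eqref{eq:zung} with the same constants. The proof of Proposition \ref{pro:manifold} applies to these model triangulations without change.

The volume of $M_L$ is comparable to $N$. A fixed non-closed form supported in the interior of a piece shows that $\gamma_p(M_L)\le C$. Hence \eqref{eq:zung} makes $\gamma_p(M_L)$ comparable to $\sigma_1(p)$, and the corollary follows from \eqref{eq:size} and \eqref{eq:first}.
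\end{proof}

\end{document}
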